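\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\mn}[1]{\|#1\|_{\mathrm{M}}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
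\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic vectors and a Grothendieck inequality]{Absolutely continuous cyclic vectors and\\ a Grothendieck inequality for multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clou\^atre and Timko proved that every pure cyclic commuting row contraction has a compression of the standard commuting $d$-shift as a quasi-affine transform. We determine all commuting $d$-tuples with this property: they are the ones that possess an absolutely continuous cyclic vector. Neither purity nor any form of contractivity is needed. The proof extends Bourgain's little Grothendieck theorem from $H^\infty$ to the multiplier algebra of every normalized complete Pick space. We then ask when the quasi-affine transform can be upgraded to a quasi-similarity. The zero set of the annihilator must be discrete, and for ideals determined by their zeros we give a necessary and sufficient condition, which also characterizes rigidity of invariant subspaces. The condition can fail for discrete zero sets, which settles a question raised by Clou\^atre and Timko.
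\end{abstract}

\maketitle

\section{Introduction}

A cyclic contraction of class $C_0$ is determined up to quasi-similarity by the ideal of bounded analytic functions that annihilate it. The Jordan model theory of \cite{Ber} grows out of this fact. In several variables, the role of $H^\infty$ is played by the multiplier algebra $\M_d$ of the Drury--Arveson space $H^2_d$. The model attached to a weak-$*$ closed ideal $\J\subset\M_d$ is the compression $M_\J$ of the coordinate multipliers to $H_\J=H^2_d\ominus[\J H^2_d]$. The main theorem of Clou\^atre and Timko \cite[Theorem 1.1]{CT1} says that if $T$ is a pure, cyclic, commuting row contraction with annihilator $\J$, then $M_\J$ is a quasi-affine transform of $T$; in symbols, $M_\J\prec T$.

Their proof rests on the isometric dilation of $T$. Dilation theory goes a little further: Davidson--Li--Pitts \cite{DLP} and Muhly--Solel \cite{MS} described the absolutely continuous vectors of a row contraction by means of intertwiners, and this allows purity to be relaxed to absolute continuity. However, these methods require a completely bounded functional calculus. Already the adjoint of the $d$-shift is out of their reach. It is cyclic and has an isometric weak-$*$ continuous functional calculus, but for $d\geq2$ it is not even quasi-similar to a row contraction (Example \ref{E:adjoint}). In one variable, Bercovici and Prunaru \cite{BP} did go beyond contractions. They showed that every polynomially bounded operator has a contraction as a quasi-affine transform, by using Bourgain's version of Grothendieck's theorem for the disc algebra and $H^\infty$ \cite{Bou}. We know of no earlier counterpart of Bourgain's theorem for $\M_d$, which is not a uniform algebra when $d\geq 2$.

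The conclusion $M_\J\prec T$ is also one-sided. In \cite[Theorem 1.3]{CT2}, it was upgraded to quasi-similarity for row contractions annihilated by all multipliers that vanish to some fixed order on an interpolating sequence. Our aim is to find the exact range of validity of the one-sided theorem, and then to determine how far the two-sided one extends.

To state the results, let $T=(T_1,\ldots,T_d)$ be any commuting $d$-tuple of bounded operators on a Hilbert space $\fH$. We call a vector $\xi\in\fH$ \emph{absolutely continuous} if the map $p\mapsto p(T)\xi$ extends from the polynomials to a linear map $u_\xi:\M_d\to\fH$ that is continuous for the weak-$*$ and weak topologies. We then put $\Ann(\xi)=\ker u_\xi$. We call $T$ \emph{absolutely continuous} if its polynomial calculus extends to a weak-$*$ continuous homomorphism $\M_d\to B(\fH)$, whose kernel is denoted by $\Ann(T)$. No contractivity is assumed. Section \ref{S:prelim} contains further background. Our main result is the following.

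\begin{theorem}\label{T:main}
Let $T$ be a commuting $d$-tuple of operators on a Hilbert space, and let $\J\subset\M_d$ be a weak-$*$ closed ideal. Then $M_\J\prec T$ if and only if $T$ has an absolutely continuous cyclic vector $\xi$ with $\Ann(\xi)=\J$. In particular, $M_{\Ann(T)}\prec T$ whenever $T$ is cyclic and absolutely continuous.
\end{theorem}

The difficulty is to pass from an estimate in the multiplier norm to an estimate in the Hilbert space norm. This is done in Section \ref{S:GT}, where we prove a little Grothendieck theorem for multipliers.

\begin{theorem}\label{T:GT}
Let $\cH$ be a normalized complete Pick space, let $\fH$ be a Hilbert space, and let $u:\Mult(\cH)\to\fH$ be a weak-$*$ to weak continuous linear map. Then there are a function $g\in\cH$ and a bounded operator $X:\cH\to\fH$ such that
\[
u(\phi)=X(\phi g),\quad \phi\in\Mult(\cH).
\]
Moreover, $\|X\|\leq240\|u\|$, $\|g\|\leq\sqrt2$, and $1/g$ is a contractive multiplier.
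\end{theorem}

For the Hardy space this is, up to the constants, Bourgain's theorem. Section \ref{S:transform} deduces Theorem \ref{T:main}, together with versions for other complete Pick spaces and for higher multiplicity, and a multivariate Bercovici--Prunaru theorem.

Section \ref{S:qs} deals with quasi-similarity. We first show that if $M_\J$ is quasi-similar to every cyclic pure commuting row contraction with annihilator $\J$, then the zero set of $\J$ in the ball is discrete (Theorem \ref{T:discrete}). We then consider ideals that are \emph{determined by their zeros}, in the sense that membership can be tested on Taylor polynomials at points of the ball. This class contains the vanishing ideals of all subsets of the ball, with arbitrary multiplicities. Say that an absolutely continuous $d$-tuple $T$ is \emph{rigid} if $\Ann(T|_\fM)\neq\Ann(T)$ for every proper invariant subspace $\fM$. The following is part of Theorem \ref{T:qs}.

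\begin{theorem}\label{T:mainqs}
Let $\J\subset\M_d$ be a proper weak-$*$ closed ideal that is determined by its zeros. The following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] Every cyclic absolutely continuous $d$-tuple with annihilator $\J$ is quasi-similar to $M_\J$.
\item[\rm(b)] Every cyclic absolutely continuous $d$-tuple with annihilator $\J$ is rigid.
\item[\rm(c)] The finite-dimensional invariant subspaces of $M_\J$ have dense span in $H_\J$.
\end{enumerate}
\end{theorem}

In particular, the interpolating sequences and bounded orders of \cite{CT2} can be replaced by a Blaschke condition (Corollary \ref{C:blaschke}). It was left open in \cite[Section 4]{CT1} whether a cyclic pure commuting row contraction must be rigid when its annihilator has a zero-dimensional zero set. Example \ref{E:cantor} shows that the answer is negative for every $d\geq2$, and that quasi-similarity can fail in this situation as well. For ideals that are not determined by their zeros, we do not obtain a characterization of quasi-similarity.

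\section{Preliminaries}\label{S:prelim}

\subsection{Complete Pick spaces}

A \emph{normalized complete Pick space} is a reproducing kernel Hilbert space $\cH$ on a set $\Omega$ with kernel
\[
k_w(z)=\frac{1}{1-\langle b(z),b(w)\rangle},
\]
where $b$ maps $\Omega$ into the open unit ball of $\ell^2$ and $b(z_0)=0$ for some $z_0\in\Omega$. Thus $k_{z_0}=1$. We write $M_\phi$ for the operator of multiplication by $\phi\in\Mult(\cH)$, and $\mn{\phi}=\|M_\phi\|$. The norm of a function without a subscript is its Hilbert space norm.

We use the following standard facts \cite{AM}. The kernel functions are multipliers, so $\Mult(\cH)$ is dense in $\cH$. On bounded sets of multipliers, weak-$*$ convergence is pointwise convergence. The point evaluations span a norm dense subspace of the predual of $\Mult(\cH)$. If $z_0\in Y\subset\Omega$, then $\cH|_Y$ is a normalized complete Pick space, and its elements and multipliers extend to $\Omega$ with the same norms.

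We need three deeper results. The \emph{Sarason function} of $f\in\cH\otimes\bC^m$ is
\[
V_f(z)=2\langle f,k_zf\rangle-\|f\|^2,\quad z\in\Omega.
\]

\begin{theorem}[{\cite[Lemma 3.4 and Proposition 3.5]{AHMR}}]\label{T:sarason}
The following statements hold.
\begin{enumerate}
\item[\rm(1)] If $\Omega$ is finite and $f\in\cH\otimes\bC^m$, then $\|\phi f\|^2\leq\re\langle V_f\phi,\phi\rangle$ for all $\phi\in\cH$.
\item[\rm(2)] For arbitrary $\Omega$, let $f\in\cH$ and $\lambda>0$. Then $\sigma_{f,\lambda}=(1+\lambda^{-2}V_f)^{-1}$ is a contractive multiplier, and $\sigma_{f,\lambda}f$ is a multiplier of norm at most $\lambda/2$.
\end{enumerate}
\end{theorem}

A family of multipliers $(\phi_i)$ is a \emph{contractive column} if $\sum_iM_{\phi_i}^*M_{\phi_i}\leq I$.

\begin{theorem}[{\cite[Theorem 1.2]{Har}}]\label{T:hartz}
If $(\phi_i)$ is a contractive column, then $\sum_iM_{\phi_i}M_{\phi_i}^*\leq I$.
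\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{JM}}]\label{T:JM}
Given $f_0,\ldots,f_m\in\cH$, there are a contractive column $(\phi_i)$ and a function $g\in\cH$ such that $f_i=\phi_ig$ for all $i$ and $\|g\|^2\leq\sum_i\|f_i\|^2$.
\end{theorem}

\subsection{Accretive multipliers on finite sets}

Suppose that $\Omega$ is finite. Then $\cH=\Mult(\cH)$ as sets. By polynomial interpolation, this algebra contains $\psi(W)=\psi\circ W$ whenever $W\in\cH$ and $\psi$ is defined on the range of $W$. Each $f\in\cH\otimes\bC^m$ defines a multiplication operator $M_f:\cH\to\cH\otimes\bC^m$, and $V_f=2M_f^*f-\|f\|^2$. Consequently
\begin{equation}\label{Eq:pairing}
\langle\phi,V_f\rangle=2\langle\phi f,f\rangle-\|f\|^2\phi(z_0),\quad\phi\in\cH,
\end{equation}
and $\|V_f\|^2=4\|M_f^*f\|^2-3\|f\|^4$. For scalar $f$ we have $f-\sigma_{f,\lambda}f=\lambda^{-2}(\sigma_{f,\lambda}f)V_f$, so Theorem \ref{T:sarason}(2) gives
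\begin{equation}\label{Eq:cut}
\|f-\sigma_{f,\lambda}f\|\leq\lambda^{-1}\|M_f^*f\|.
\end{equation}

\begin{lemma}\label{L:accretive}
Let $\Omega$ be finite, let $W\in\cH$ satisfy $\re M_W\geq I$, and let $\psi$ be holomorphic on the open right half-plane.
\begin{enumerate}
\item[\rm(1)] We have $\mn{\psi(W)}\leq\sup_{\re\zeta\geq1}|\psi(\zeta)|$.
\item[\rm(2)] If $\int_0^\infty|\psi(\zeta/t)|^2\frac{dt}t\leq1$ whenever $\re\zeta>0$, then
\[
\int_0^\infty M_{\psi(W/t)}^*M_{\psi(W/t)}\frac{dt}t\leq I\quad\text{and}\quad\int_0^\infty M_{\psi(W/t)}M_{\psi(W/t)}^*\frac{dt}t\leq I.
\]
\item[\rm(3)] For $f\in\cH\otimes\bC^m$ we have $|\langle W^{1/2}f,f\rangle|\leq(1+\sqrt2)\|W^{1/4}f\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Cayley transform of $M_W-I$ is a contraction. Von Neumann's inequality therefore gives (1), also for operator-valued $\psi$. Applying this to the $L^2(dt/t)$-valued function $\zeta\mapsto\psi(\zeta/\,\cdot\,)$, viewed first as a column and then as a row, gives (2). Kato's inequality \cite[Theorem 1.1]{Kato} states that
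\[
\|A^{*\alpha}f\|\leq\tan\frac{\pi(1+2\alpha)}4\,\|A^\alpha f\|
\]
when $\re A\geq0$ and $0\leq\alpha<1/2$. Taking $A=M_W\otimes I$ and $\alpha=1/4$ gives (3).
\end{proof}

\subsection{Ideals and quasi-affine transforms}

Fix a positive integer $d$. The space $H^2_d$ is the complete Pick space on the unit ball $\bB_d\subset\bC^d$ with $b(z)=z$. The coordinate functions are $x_1,\ldots,x_d$, and $M_x=(M_{x_1},\ldots,M_{x_d})$. The polynomials are weak-$*$ dense in $\M_d$. The map $\J\mapsto[\J H^2_d]$, where brackets denote the closed span, is a bijection from the weak-$*$ closed ideals onto the invariant subspaces of $M_x$, and $\J=\M_d\cap[\J H^2_d]$ \cite[Theorem 2.4]{DRS}. Invariant subspaces are always closed.

A $d$-tuple $T$ is a \emph{row contraction} if $\sum_kT_kT_k^*\leq I$. It is \emph{pure} if in addition $\sum_{|w|=n}T_wT_w^*\to0$ strongly, where $T_w$ is the product indexed by the word $w$. Its \emph{defect} is the rank of $I-\sum_kT_kT_k^*$. Pure commuting row contractions are absolutely continuous \cite[Corollary 2.7]{CT1}. Their class is closed under direct sums, restrictions to invariant subspaces, and compressions to co-invariant subspaces. In particular $M_\J$ is one of them. It has annihilator $\J$ and cyclic vector $1_\J=P_{H_\J}1$.

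We write $S\prec T$ if there is an injective bounded operator $X$ with dense range such that $XS_k=T_kX$ for all $k$. If also $T\prec S$, then $S$ and $T$ are \emph{quasi-similar}. By weak-$*$ continuity, an intertwiner of absolutely continuous $d$-tuples intertwines their functional calculi, so $S\prec T$ implies $\Ann(S)=\Ann(T)$ for such $d$-tuples. Likewise, their invariant subspaces are invariant under the functional calculus.

Let $\Z(\J)\subset\bB_d$ be the common zero set of $\J$. Locally it is the zero set of finitely many elements of $\J$ \cite[Theorem II.E.3]{GR}. Being an analytic variety, it is discrete if and only if it is countable. Let $\fm_z$ be the ideal of multipliers vanishing at $z\in\bB_d$. By the solution of Gleason's problem \cite[Corollary 4.2]{GRS}, the power $\fm_z^n$ is generated by $\{(x-z)^\alpha:|\alpha|=n\}$ and consists of the multipliers whose derivatives of order less than $n$ vanish at $z$. Hence $\J+\fm_z^n$ is weak-$*$ closed and has finite codimension. We say that $\J$ is \emph{determined by its zeros} if
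\begin{equation}\label{Eq:local}
\J=\bigcap_{z\in\bB_d}\bigcap_{n\geq1}(\J+\fm_z^n).
\end{equation}

\section{A Grothendieck inequality for multipliers}\label{S:GT}

We truncate a random sum of multipliers and control the error by a fourth moment. This scheme comes from the proofs of Grothendieck's theorem for $C^*$-algebras \cite{Pis,Haa}. Inequality \eqref{Eq:cut} measures the error in the vector state given by the constant function $1$, whereas we must handle an arbitrary state. For $H^\infty$, the corresponding problem is solved with an analytic partition of unity adapted to a weight \cite{Bou,Kis}. We borrow this idea, and build the partition of unity from the resolvents of an accretive multiplier obtained as a fixed point.

\begin{lemma}\label{L:weight}
Let $\Omega$ be finite and let $h\in\cH\otimes\bC^m$ be a unit vector. There is $W\in\cH$ with $\re M_W\geq I$ such that the functions
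\[
a_t=\frac W{t+W},\qquad b_t=\frac{t^2W}{(t+W)^3},\qquad t>0,
\]
satisfy
\begin{equation}\label{Eq:A}
\int_0^\infty t^{1/2}\|a_t\|^2\,dt\leq20
\end{equation}
and, for every bounded continuous family $(y_t)$ in $\cH$,
\begin{equation}\label{Eq:B}
\left\|\int_0^\infty b_ty_th\,\frac{dt}t\right\|^2\leq\frac14\int_0^\infty t^{1/2}\|y_t\|^2\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Consider the continuous map $W\mapsto1+V_{W^{-1/4}h}$ on the closed convex set $\{W\in\cH:\re M_W\geq I\}$. By Theorem \ref{T:sarason}(1), it maps this set into itself. Its range is bounded, since $\|W^{-1/4}h\|\leq1$ by Lemma \ref{L:accretive}(1) and $\cH$ is finite-dimensional. Brouwer's theorem provides a fixed point. Thus
\[
W=1+V_f,\qquad h=W^{1/4}f,\qquad\|f\|\leq1.
\]

Since $W(z_0)=1+\|f\|^2\in[1,2]$, we have $0<a_t(z_0)\leq2/(t+2)$. Using \eqref{Eq:pairing}, we find
\begin{align*}
t\|a_t\|^2&\leq\re\langle a_t,(t+W)a_t\rangle=\re\langle a_t,W\rangle\\
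&=2\re\langle a_tf,f\rangle+(1-\|f\|^2)a_t(z_0)\leq2\re\langle a_tf,f\rangle+\frac2{t+2}.
\end{align*}
Multiply by $t^{-1/2}$ and integrate. Because $\int_0^\infty t^{-1/2}\zeta(t+\zeta)^{-1}dt=\pi\zeta^{1/2}$ for $\re\zeta>0$, Lemma \ref{L:accretive}(3) yields
\[
\int_0^\infty t^{1/2}\|a_t\|^2dt\leq2\pi\re\langle W^{1/2}f,f\rangle+\pi\sqrt2\leq\pi(2+3\sqrt2)<20.
\]
This proves \eqref{Eq:A}.

Next, put $r_t=t/(t+W)$ and $\psi(\zeta)=\zeta^{5/4}(1+\zeta)^{-2}$, so that
\[
b_th=t^{1/4}\psi(W/t)\,r_tf.
\]
In the right half-plane we have $|1+\zeta|^2\geq1+|\zeta|^2$, whence
\[
\int_0^\infty|\psi(\zeta/t)|^2\frac{dt}t\leq\int_0^\infty\frac{s^{3/2}\,ds}{(1+s^2)^2}\leq\frac12\int_0^\infty\frac{(s+s^2)\,ds}{(1+s^2)^2}<1.
\]
The second inequality of Lemma \ref{L:accretive}(2) shows that the left side of \eqref{Eq:B} is at most $\int_0^\infty t^{1/2}\|r_ty_tf\|^2\frac{dt}t$. Finally, by Theorem \ref{T:sarason}(1),
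\[
\|r_ty_tf\|^2\leq\re\langle Wr_ty_t,r_ty_t\rangle\leq\frac1{4t}\|(t+W)r_ty_t\|^2=\frac t4\|y_t\|^2.\qedhere
\]
\end{proof}

Let $\eps_1,\eps_2,\ldots$ be independent random variables, uniformly distributed on the unit circle. We can now truncate with respect to any state.

\begin{lemma}\label{L:trunc}
Let $\Omega$ be finite, let $h\in\cH\otimes\bC^m$ be a unit vector, and let $(\phi_1,\ldots,\phi_n)$ be a contractive column. Put $S=\sum_i\eps_i\phi_i$. For every $\lambda>0$ there is a random multiplier $F$ such that
\[
\mn{F}\leq3\lambda\quad\text{and}\quad\bE\|(S-F)h\|^2\leq360\lambda^{-2}.
\]
\end{lemma}

\begin{proof}
Take $W,a_t,b_t$ from Lemma \ref{L:weight}. Since $\int_0^\infty t\zeta^2(t+\zeta)^{-4}dt=1/6$ for $\re\zeta>0$, we have
\begin{equation}\label{Eq:partition}
6\int_0^\infty b_ta_t\,\frac{dt}t=1.
\end{equation}
Define
\[
S_t=a_tS,\qquad F_t=\sigma_{S_t,\lambda}S_t,\qquad F=6\int_0^\infty b_tF_t\,\frac{dt}t.
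\]
Here $F_t$ depends continuously on $t$ and on the $\eps_i$, and $\mn{F_t}\leq\lambda/2$.

Write $b_t=c_t^2$, where $c_t=c(W/t)$ and $c(\zeta)=\zeta^{1/2}(1+\zeta)^{-3/2}$. We have
\[
\int_0^\infty|c(\zeta/t)|^2\frac{dt}t\leq\int_0^\infty(1+s^2)^{-3/2}ds=1.
\]
Multipliers commute, so the Cauchy--Schwarz inequality and Lemma \ref{L:accretive}(2) give, for $v,v'\in\cH$,
\[
|\langle Fv,v'\rangle|\leq6\int_0^\infty|\langle F_tc_tv,M_{c_t}^*v'\rangle|\frac{dt}t\leq3\lambda\|v\|\|v'\|.
\]
Thus $\mn F\leq3\lambda$.

To estimate the error, fix $t$ and let $A_i=M_{a_t\phi_i}$. Since $\mn{a_t}\leq1$, we have $\sum_iA_i^*A_i\leq I$, and hence $\sum_iA_iA_i^*\leq I$ by Theorem \ref{T:hartz}. Therefore
\[
\bE\big[(M_{S_t}^*M_{S_t})^2\big]=\Big(\sum_iA_i^*A_i\Big)^2+\sum_{i\neq j}A_i^*A_jA_j^*A_i\leq2\sum_iA_i^*A_i.
\]
Evaluate these quadratic forms at the vector $1$ and use \eqref{Eq:cut} to obtain
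\[
\bE\|S_t-F_t\|^2\leq\lambda^{-2}\bE\|M_{S_t}^*S_t\|^2\leq2\lambda^{-2}\sum_i\|\phi_ia_t\|^2\leq2\lambda^{-2}\|a_t\|^2.
\]
By \eqref{Eq:partition}, $S-F=6\int_0^\infty b_t(S_t-F_t)\frac{dt}t$. Inequalities \eqref{Eq:B} and \eqref{Eq:A} now give
\[
\bE\|(S-F)h\|^2\leq9\int_0^\infty t^{1/2}\,\bE\|S_t-F_t\|^2dt\leq360\lambda^{-2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:finite}
Let $\Omega$ be finite and let $u$ be a linear map from $\Mult(\cH)$ into a Hilbert space. There are $\theta,g\in\cH$ such that $\theta g=1$, $\mn\theta\leq1$, $\|g\|\leq\sqrt2$ and
\[
\|u(\theta\phi)\|\leq240\|u\|\|\phi\|,\quad\phi\in\cH.
\]
\end{lemma}

\begin{proof}
Let $K$ be the least constant such that
\[
\sum_i\|u(\phi_i)\|^2\leq K^2\Big\|\sum_iM_{\phi_i}^*M_{\phi_i}\Big\|
\]
for all finite families of multipliers. It is finite, because $\cH$ is finite-dimensional and the norm on the right is at least $\sum_i\|\phi_i\|^2$. The affine functions
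\[
\omega\mapsto\sum_i\big(K^2\omega(M_{\phi_i}^*M_{\phi_i})-\|u(\phi_i)\|^2\big)
\]
on the state space of $B(\cH)$ form a convex cone, and each has a non-negative maximum. By the minimax theorem, they are all non-negative at a single state. Every state on $B(\cH)$ is given by a unit vector $h\in\cH\otimes\bC^m$ with $m=\dim\cH$. We thus find such an $h$ with
\begin{equation}\label{Eq:pietsch}
\|u(\phi)\|\leq K\|\phi h\|,\quad\phi\in\Mult(\cH).
\end{equation}

Given a contractive column $(\phi_1,\ldots,\phi_n)$, apply Lemma \ref{L:trunc} with this $h$ and $\lambda=40$. Then
\begin{align*}
\Big(\sum_i\|u(\phi_i)\|^2\Big)^{1/2}=\big(\bE\|u(S)\|^2\big)^{1/2}&\leq120\|u\|+K\big(\bE\|(S-F)h\|^2\big)^{1/2}\\
&\leq120\|u\|+K/2.
\end{align*}
Taking the supremum over all such columns shows that $K\leq240\|u\|$.

Finally, apply Theorem \ref{T:JM} to the function $1$ together with the components of $h$. We get $1=\theta g$ and $h=\Phi g$, where $\|g\|^2\leq2$ and $(\theta,\Phi)$ is a contractive column. Since $\theta h=\Phi$, inequality \eqref{Eq:pietsch} gives $\|u(\theta\phi)\|\leq K\|\phi\Phi\|\leq K\|\phi\|$.
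\end{proof}

\begin{proof}[Proof of Theorem \ref{T:GT}]
The map $u$ is bounded by the uniform boundedness principle. Consider the directed set of triples $\iota=(\fK,Y_0,n)$, where $\fK\subset\fH$ is a finite-dimensional subspace, $Y_0\subset\Omega$ is a finite set containing $z_0$, and $n\geq1$. The point evaluations span a dense subspace of the predual. Hence there are a finite set $Y\supset Y_0$ and a linear map $u_\iota:\Mult(\cH)\to\fK$ such that $\|u_\iota-P_\fK u\|\leq1/n$ and $u_\iota(\phi)$ depends only on $\phi|_Y$.

By the Pick property, $u_\iota$ induces a map of the same norm on $\Mult(\cH|_Y)$. Apply Lemma \ref{L:finite} to this map, and extend the resulting functions to $\Omega$. We obtain $\theta_\iota$ and $g_\iota$ such that $\mn{\theta_\iota}\leq1$, $\|g_\iota\|\leq\sqrt2$, $\theta_\iota g_\iota=1$ on $Y_0$, and
\[
\|u_\iota(\theta_\iota\phi)\|\leq240(\|u\|+1/n)\|\phi\|,\quad\phi\in\Mult(\cH).
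\]
Along a subnet, $\theta_\iota\to\theta$ weak-$*$ and $g_\iota\to g$ weakly. Then $\mn\theta\leq1$, $\|g\|\leq\sqrt2$ and $\theta g=1$. By the continuity of $u$, we also have $u_\iota(\theta_\iota\phi)\to u(\theta\phi)$ weakly. It follows that
\begin{equation}\label{Eq:X}
X\phi=u(\theta\phi),\quad\phi\in\Mult(\cH),
\end{equation}
defines an operator on $\cH$ of norm at most $240\|u\|$.

For $\phi\in\Mult(\cH)$, the function $\sigma_{g,\lambda}\phi g$ is a multiplier by Theorem \ref{T:sarason}(2). Hence $X(\sigma_{g,\lambda}\phi g)=u(\sigma_{g,\lambda}\phi)$. As $\lambda\to\infty$, the contractive multipliers $\sigma_{g,\lambda}$ tend to $1$ pointwise, and therefore weak-$*$. We conclude that $X(\phi g)=u(\phi)$.
\end{proof}

\section{Transforming the model without dilations}\label{S:transform}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose first that $X$ implements $M_\J\prec T$. Then $\xi=X1_\J$ is cyclic for $T$. It is absolutely continuous, with $u_\xi(\phi)=XP_{H_\J}\phi$. Since $X$ is injective, $\Ann(\xi)=\M_d\cap[\J H^2_d]=\J$.

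Conversely, let $\xi$ be an absolutely continuous cyclic vector with $\Ann(\xi)=\J$, and write $u=u_\xi$. The identity $u(x_k\phi)=T_ku(\phi)$ holds for polynomials, and hence for all $\phi\in\M_d$. Let $X$ and $g$ be given by Theorem \ref{T:GT}, and put $\theta=1/g$, so that \eqref{Eq:X} holds. It follows that $XM_{x_k}=T_kX$. The range of $X$ is dense, since it contains $X(pg)=p(T)\xi$ for every polynomial $p$.

The kernel of $X$ is invariant for $M_x$, so it equals $[\I H^2_d]$ for some ideal $\I$. If $\phi\in\I$, then $u(\phi)=X(\phi g)=0$; thus $\I\subset\J$. If $\phi\in\J$ and $\psi\in\M_d$, then $X(\phi\psi)=u(\theta\phi\psi)=0$. Hence $\ker X=[\J H^2_d]$, and $X|_{H_\J}$ implements $M_\J\prec T$.

Finally, if $T$ is absolutely continuous, then every cyclic vector $\xi$ is absolutely continuous and satisfies $\Ann(\xi)=\Ann(T)$.
\end{proof}

The intertwiner constructed above has the prescribed cyclic vector in its range. The argument also applies to other spaces, such as the Dirichlet space.

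\begin{corollary}
Let $\cH$ be a normalized complete Pick space, and let $\pi:\Mult(\cH)\to B(\fH)$ be a weak-$*$ continuous unital homomorphism with a cyclic vector $\xi$. Put $\fK=\cH\ominus[(\ker\pi)\cH]$. There is an injective operator $X:\fK\to\fH$ with dense range such that $XP_\fK M_\phi|_\fK=\pi(\phi)X$ for every multiplier $\phi$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:GT} to $u(\phi)=\pi(\phi)\xi$, whose kernel is $\ker\pi$. By \eqref{Eq:X}, we have $XM_\phi=\pi(\phi)X$. Every multiplier invariant subspace of $\cH$ has the form $[\I\cH]$ for an ideal $\I$ \cite[Theorem 0.7]{MT}, so the rest of the preceding proof applies unchanged.
\end{proof}

We can also drop cyclicity. The first statement below extends the commuting case of \cite[Lemma 3.4]{CT1} on separable spaces, and the second extends the result of \cite{BP} quoted in the introduction.

\begin{corollary}
Let $T$ be a commuting $d$-tuple on a separable Hilbert space $\fH$.
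\begin{enumerate}
\item[\rm(1)] If $T$ is absolutely continuous, then there is a pure commuting row contraction $R\prec T$ whose defect is the least cardinality $\mu$ of a cyclic set for $T$.
\item[\rm(2)] If there is $C>0$ with $\|p(T)\|\leq C\mn p$ for all polynomials $p$, then there is a commuting row contraction $R\prec T$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\{\xi_i\}$ be a cyclic set of cardinality $\mu$. As above, there are operators $X_i:H^2_d\to\fH$ that intertwine $M_x$ with $T$ and have $\xi_i$ in their ranges. For small enough $c_i>0$, the row $X=[c_iX_i]$ is bounded, and it has dense range. Let $R$ be the compression of $\bigoplus_iM_x$ to the co-invariant subspace $(\ker X)^\perp$. Then $R\prec T$, and $R$ is pure with defect at most $\mu$. The defect space of a pure row contraction is cyclic, and $X$ maps cyclic sets to cyclic sets. So the defect equals $\mu$.

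(2) Fix a unit vector $\xi$ and $0<r<1$. Writing $\phi=\sum_n\phi_n$ for the homogeneous expansion, put $u_r(\phi)=\sum_nr^n\phi_n(T)\xi$. The series converges uniformly on the unit ball of $\M_d$, so $u_r$ is weak-$*$ to weak continuous. Moreover $\|u_r\|\leq C$, because $\mn{\phi(r\,\cdot)}\leq\mn\phi$. Theorem \ref{T:GT} gives $g_r$ with $\|g_r\|\leq\sqrt2$ and $\|p(rT)\xi\|\leq240C\|pg_r\|$ for all polynomials $p$.

Let $\omega$ be a weak-$*$ cluster point, as $r\to1$, of the positive functionals $\langle\,\cdot\,g_r,g_r\rangle$ on $B(H^2_d)$. Then $\|p(T)\xi\|\leq240C\,\omega(M_p^*M_p)^{1/2}$. Restrict the image of $M_x$ in the GNS representation of $\omega$ to the closure of the polynomials. This is a commuting row contraction, and $p\mapsto p(T)\xi$ extends to a bounded operator intertwining it with $T$, with $\xi$ in its range. Now let $\xi$ run through an orthonormal basis of $\fH$, take the direct sum, and compress as in (1).
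\end{proof}

The next example shows that the last assertion of Theorem \ref{T:main} reaches beyond the quasi-similarity classes of row contractions.

\begin{example}\label{E:adjoint}
Let $d\geq2$ and $T=M_x^*$. Then $T$ is absolutely continuous, with $\phi(T)=M_{\tilde\phi}^*$ where $\tilde\phi(z)=\ol{\phi(\bar z)}$. To see that $T$ is cyclic, take a dense sequence $(z_i)$ of distinct points of $\bB_d$, and polynomials with $p_{j,n}(\bar z_i)=\delta_{ij}$ for $i,j\leq n$. Choose $c_i>0$ so that $c_i\|k_{z_i}\|\leq 2^{-i}$ and $c_i|p_{j,n}(\bar z_i)|\|k_{z_i}\|\leq2^{-i}$ whenever $j\leq n<i$. The vector $\xi=\sum_ic_ik_{z_i}$ satisfies $p_{j,n}(T)\xi\to c_jk_{z_j}$ as $n\to\infty$, so it is cyclic.

Suppose that $T$ is quasi-similar to a row contraction $R$, via $XT_k=R_kX$ and $YR_k=T_kY$. Put $f=X^*Y^*1\neq0$. Then
\[
\sum_{|w|=n}\|T_w^*f\|^2=\sum_{|w|=n}\|X^*R_w^*Y^*1\|^2\leq\|X\|^2\|Y\|^2.
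\]
However, $\sum_kM_{x_k}^*M_{x_k}$ acts on homogeneous polynomials of degree $m$ as the scalar $(m+d)/(m+1)$. The product of these scalars diverges, so the left side is unbounded in $n$. Hence no such $R$ exists. \qed
\end{example}

\section{Quasi-similarity and rigidity}\label{S:qs}

Throughout this section, $\J\subset\M_d$ is a proper weak-$*$ closed ideal. We begin with an obstruction to quasi-similarity that applies to every such ideal.

\begin{theorem}\label{T:discrete}
If $\Z(\J)$ is not discrete, then there is a cyclic pure commuting row contraction with annihilator $\J$ that is not quasi-similar to $M_\J$.
\end{theorem}

\begin{proof}
Let $D\in B(H^2_d)$ multiply the homogeneous polynomials of degree $n$ by $\delta_n>0$. We let $\delta_n$ decrease to $0$ so slowly that the range of $D$ contains a given countable dense subset of $H_\J$. Let $C$ be the contraction that multiplies the homogeneous polynomials of degree $n$ by $\delta_{n+1}/\delta_n$, and put $R_k=M_{x_k}C$. Then $R_kD=DM_{x_k}$, and $R$ is a commuting row contraction. It is pure because each $R_k^*$ lowers degrees.

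The subspace $\fH=\{y\in H^2_d:Dy\in H_\J\}$ is co-invariant for $R$. Let $T$ be the compression of $R$ to $\fH$. The operator $D|_\fH:\fH\to H_\J$ is compact and injective with dense range, and its adjoint $X$ implements $M_\J\prec T$. In particular, $T$ is cyclic and $\Ann(T)=\J$.

Suppose that $Y$ implements $T\prec M_\J$. Then $(YX)^*$ is compact and injective, and it commutes with $M_x^*|_{H_\J}$. For $z\in\Z(\J)$, the vector $k_z\in H_\J$ spans a joint eigenspace of $M_x^*$. It is therefore an eigenvector of $(YX)^*$, with a non-zero eigenvalue. The kernel functions are linearly independent, so compactness forces $\Z(\J)$ to be countable, and hence discrete.
\end{proof}

We turn to discrete zero sets. Put $\A=\M_d/\J$, and let $\F_\J$ be the ideal of those $\phi\in\M_d$ for which $\phi(M_\J)$ has finite rank. The map $a\mapsto a(M_\J)1_\J$ embeds $\A$ densely in $H_\J$, so $\phi\in\F_\J$ if and only if $\phi\A$ is finite-dimensional. Since $\phi(M_\J)^*k_z=\ol{\phi(z)}k_z$ for $z\in\Z(\J)$, we also see that
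\begin{equation}\label{Eq:support}
\text{each $\phi\in\F_\J$ vanishes at all but finitely many points of $\Z(\J)$.}
\end{equation}

\begin{lemma}\label{L:dense}
The finite-dimensional invariant subspaces of $M_\J$ have dense span in $H_\J$ if and only if $\F_\J$ is weak-$*$ dense in $\M_d$. In that case, $\Z(\J)$ is discrete.
\end{lemma}

\begin{proof}
The ranges of the operators $\phi(M_\J)$ with $\phi\in\F_\J$ are finite-dimensional invariant subspaces, and they have dense span if $\F_\J$ is weak-$*$ dense. Conversely, let $\fE$ be a finite-dimensional invariant subspace of $M_\J$. Then $\fE\oplus[\J H^2_d]=[\I H^2_d]$ for some ideal $\I$, and clearly $\I\subset\F_\J$. If such subspaces $\fE$ have dense span, it follows that $[\F_\J H^2_d]=H^2_d$, so $\F_\J$ is weak-$*$ dense.

In that case, for each $z\in\Z(\J)$ there is $\phi\in\F_\J$ with $\phi(z)\neq0$. By \eqref{Eq:support}, $z$ is isolated in $\Z(\J)$.
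\end{proof}

The following idempotents take the place of the Jordan-type decomposition in \cite{CT2}. We need no control on their norms.

\begin{lemma}\label{L:idem}
Assume that $\Z(\J)$ is discrete. There are idempotents $e_z\in\A$, for $z\in\Z(\J)$, with the following properties.
\begin{enumerate}
\item[\rm(1)] Each $e_z\A$ is a finite-dimensional local algebra, and $e_ze_w=0$ for $z\neq w$.
\item[\rm(2)] The algebraic sum $\sum_ze_z\A$ equals $\F_\J/\J$.
\item[\rm(3)] If $\J$ is determined by its zeros and $a\in\A$ satisfies $ae_z=0$ for all $z$, then $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in\Z(\J)$. By the analytic Nullstellensatz \cite{GR}, there is $n$ such that each $(x-z)^\alpha$ with $|\alpha|=n$ is, near $z$, a finite combination of elements of $\J$ with holomorphic coefficients. Replacing the coefficients by Taylor polynomials gives $\fm_z^n\subset\J+\fm_z^{2n}$. The finitely generated ideal $\fm_z^n\A$ thus equals its square. By Nakayama's lemma it is generated by an idempotent $1-e_z$, and
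\begin{equation}\label{Eq:idem}
\fm_z^l\A=(1-e_z)\A\quad\text{for all }l\geq n.
\end{equation}
Hence $e_z\A\cong\M_d/(\J+\fm_z^n)$ is finite-dimensional and local. For $z\neq w$ and large $l$, the product $e_ze_w$ is annihilated by $\fm_z^l+\fm_w^l=\M_d$. This proves (1) and one inclusion in (2).

Let $\phi\in\F_\J$. The ideal $\I=\{\psi\in\M_d:\psi\phi\in\J\}$ contains $\J$, is weak-$*$ closed, and has finite codimension. Every character of $\M_d$ that annihilates $\I$ is therefore weak-$*$ continuous. Such a character sends $x$ to a point $z$ of the closed ball. This point is not on the sphere, for otherwise $\langle x,z\rangle^l$ would be sent to $1$ while tending to $0$ weak-$*$. So the character is evaluation at a point of $\Z(\J)$. The radical of $\M_d/\I$ is nilpotent, so $\I\supset\prod_{z\in E}\fm_z^l$ for a finite set $E\subset\Z(\J)$ and all large $l$. By \eqref{Eq:idem} and (1), we get $\phi+\J=\sum_{z\in E}e_z\phi$. This proves (2).

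Finally, suppose that $\phi e_z=0$ for all $z\in\Z(\J)$. By \eqref{Eq:idem}, $\phi\in\J+\fm_z^l$ for all such $z$ and all $l$. If $z\notin\Z(\J)$, then $\J+\fm_z^l=\M_d$. Thus (3) follows from \eqref{Eq:local}.
\end{proof}

\begin{theorem}\label{T:qs}
Consider the following statements.
\begin{enumerate}
\item[\rm(i)] The finite-dimensional invariant subspaces of $M_\J$ have dense span in $H_\J$.
\item[\rm(ii)] Every cyclic absolutely continuous $d$-tuple with annihilator $\J$ is quasi-similar to $M_\J$.
\item[\rm(iii)] Every cyclic pure commuting row contraction with annihilator $\J$ is quasi-similar to $M_\J$.
\item[\rm(iv)] Every cyclic absolutely continuous $d$-tuple with annihilator $\J$ is rigid.
\item[\rm(v)] The $d$-tuple $M_\J$ is rigid.
\end{enumerate}
Then {\rm(i)} implies all the others. If $\J$ is determined by its zeros, then the five statements are equivalent.
\end{theorem}

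\begin{proof}
Clearly (ii) implies (iii), and (iv) implies (v). Whenever $\Z(\J)$ is discrete, we write $\fE_z=e_z(M_\J)H_\J$. This is a finite-dimensional invariant subspace of $M_\J$.

Assume (i). By Lemmas \ref{L:dense} and \ref{L:idem}, the set $\Z(\J)$ is discrete and
\begin{equation}\label{Eq:dense}
\textstyle\sum_ze_z\A\text{ is weak-$*$ dense in }\A.
\end{equation}
Let $T$ be an absolutely continuous $d$-tuple on $\fH$ with annihilator $\J$ and cyclic vector $\xi$. Theorem \ref{T:main} provides an operator $X$ implementing $M_\J\prec T$. The finite-dimensional space $X\fE_z$ is dense in $e_z(T)\fH$, so $X$ restricts to an invertible operator $X_z:\fE_z\to e_z(T)\fH$. Choose $c_z>0$ so small that
\[
Y=\sum_{z\in\Z(\J)}c_zX_z^{-1}e_z(T)
\]
converges absolutely in norm. Then $Y$ intertwines $T$ with $M_\J$. Its range contains every $\fE_z$, and so is dense by \eqref{Eq:dense}. If $Y\eta=0$, then applying $e_z(M_\J)$ gives $e_z(T)\eta=0$ for all $z$, so $\eta=0$ by \eqref{Eq:dense}. This proves (ii).

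For the same $T$, let $\fM$ be an invariant subspace with $\Ann(T|_\fM)=\J$. The map $a\mapsto a(T)\xi$ is a module isomorphism of $e_z\A$ onto $e_z(T)\fH$. It identifies $e_z(T)\fM$ with an ideal of $e_z\A$. Since $\Ann(T|_\fM)=\J$, no non-zero element of $e_z\A$ annihilates this ideal. On the other hand, every proper ideal of a finite-dimensional local algebra is annihilated by the last non-zero power of the maximal ideal (the zeroth power being the algebra itself). Hence $e_z(T)\fH=e_z(T)\fM\subset\fM$ for all $z$, and $\fM=\fH$ by \eqref{Eq:dense}. This proves (iv). The local step here is the argument of \cite[Theorem 4.1]{CT1}.

From now on, let $\J$ be determined by its zeros. Assume (iii). By Theorem \ref{T:discrete}, $\Z(\J)$ is discrete. Form the orthogonal direct sum
\begin{equation}\label{Eq:diag}
T=\bigoplus_{z\in\Z(\J)}M_\J|_{\fE_z}.
\end{equation}
This is a pure commuting row contraction, and its annihilator is $\J$ by Lemma \ref{L:idem}(3). The operators $e_z(T)$ are the coordinate projections. Consequently, $\bigoplus_zc_ze_z(M_\J)1_\J$ is a cyclic vector for $T$ when the $c_z>0$ are small enough. If $Y$ implements $T\prec M_\J$, then the images of the summands under $Y$ are finite-dimensional invariant subspaces with dense span. Thus (i) holds.

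Finally, assume (v). The predual of $\M_d$ is separable, so \eqref{Eq:local} remains true when $z$ is restricted to some countable set $E\subset\bB_d$. Let $z\in\Z(\J)$. The space $H_\J\ominus\bC k_z$ is a proper invariant subspace of $M_\J$ that contains $P_{H_\J}\fm_z$. By rigidity, there is $\phi\notin\J$ with $\phi\fm_z\subset\J$. For $w\neq z$ and $n\geq1$ we have $\fm_z+\fm_w^n=\M_d$, and so $\phi\in\J+\fm_w^n$. This forces $z\in E$. Hence $\Z(\J)$ is countable, and therefore discrete. By Lemma \ref{L:idem}(3), the restriction of $M_\J$ to the closed span of the spaces $\fE_z$ has annihilator $\J$. By rigidity again, that span is $H_\J$, which gives (i).
\end{proof}

\begin{corollary}\label{C:blaschke}
Let $(z_j)$ be a sequence in $\bB_d$ and let $(m_j)$ be positive integers with $\sum_jm_j(1-|z_j|)<\infty$. If $\J\supset\bigcap_j\fm_{z_j}^{m_j}$, then every cyclic absolutely continuous $d$-tuple with annihilator $\J$ is rigid and quasi-similar to $M_\J$.
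\end{corollary}

\begin{proof}
Write $z_j=|z_j|\zeta_j$ with $|\zeta_j|=1$. By von Neumann's inequality,
\[
\beta_j=\frac{|z_j|-\langle x,\zeta_j\rangle}{1-|z_j|\langle x,\zeta_j\rangle}
\]
is a contractive multiplier, and it vanishes at $z_j$. Let $B_N$ be a weak-$*$ cluster point of the partial products of $\prod_{j>N}\beta_j^{m_j}$. Multiplication by $B_N$ maps the finite-codimensional ideal $\bigcap_{j\leq N}\fm_{z_j}^{m_j}$ into $\J$, so $B_N\in\F_\J$. Moreover, $\mn{B_N}\leq1$ and $B_N(0)=\prod_{j>N}|z_j|^{m_j}\to1$. By the maximum principle, $B_N\to1$ weak-$*$. Now apply Lemma \ref{L:dense} and Theorem \ref{T:qs}.
\end{proof}

Interpolating sequences satisfy $\sum_j(1-|z_j|)<\infty$, as one sees by testing the Carleson condition on the function $1$. Thus Corollary \ref{C:blaschke} contains \cite[Theorem 1.3]{CT2}. In view of Theorem \ref{T:discrete}, one might hope that discreteness of the zero set is always sufficient. It is not.

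\begin{example}\label{E:cantor}
Let $d\geq2$. We construct a discrete set $\Lambda\subset\bB_d$ whose vanishing ideal $\J$ has zero set exactly $\Lambda$ and fails statement (i) of Theorem \ref{T:qs}. The idea is to make $\Lambda$ accumulate at a subset of the sphere that carries a bounded functional on $H^2_d$.

Let $C\subset[0,1]$ be the middle-thirds Cantor set. For $n\geq1$, put
\[
C_n=\Big\{\sum_{j=1}^n\delta_j3^{-j}:\delta_j\in\{0,2\}\Big\},\qquad\Gamma_n=\{(1-3^{-n})e^{it}:t\in C_n\},
\]
and let $\Gamma=\bigcup_n\Gamma_n$, a subset of the unit disc $\bD$. A theorem of Taylor and Williams \cite{TW} states that if $\Gamma$ is a Blaschke sequence with $\int_0^{2\pi}\log\dist(e^{it},\Gamma)\,dt>-\infty$, then some non-zero holomorphic function on $\bD$, smooth up to the boundary, vanishes on $\Gamma$. Our $\Gamma$ is a Blaschke sequence because $\sum_n(2/3)^n<\infty$. The integral condition holds because $\dist(e^{it},\Gamma)\geq\frac12\dist(e^{it},e^{iC})$, the set $C$ is null, and $\sum_nn(2/3)^n<\infty$. Dividing out a zero if necessary, we obtain for each $w\in\bD$ a holomorphic function $f_w$, smooth up to the boundary, that vanishes on $\Gamma\setminus\{w\}$ but not at $w$.

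Put $q=2x_1x_2$. For homogeneous polynomials, the multiplier norm and the $H^2_d$ norm agree. Hence $\mn{q^n}^2=4^n/\binom{2n}n=O(\sqrt n)$. The Taylor coefficients of $f_w$ decay rapidly, so $f_w\circ q\in\M_d$.

For $w\in\Gamma$, choose $s_w$ with $2s_w^2=w$, and consider the circle
\[
\gamma_w(\tau)=(s_we^{i\tau},s_we^{-i\tau},0,\ldots,0).
\]
On this circle we have $q=w$ and $|\gamma_w|^2=|w|$. Expanding the kernel in a power series gives
\[
\kappa_w:=\int_0^{2\pi}k_{\gamma_w(\tau)}\frac{d\tau}{2\pi}=(1-\bar wq)^{-1/2},\qquad\langle\kappa_{w'},\kappa_w\rangle=(1-w\ol{w'})^{-1/2}.
\]
A proportion $2^{-j}$ of the pairs $(t,t')\in C_n\times C_n$ first differ in the $j$th digit. For those pairs $|t-t'|\geq3^{-j}$, so the corresponding points of $\Gamma_n$ satisfy $|1-w\ol{w'}|\geq3^{-j}/\pi$. Adding the diagonal terms, we find
\[
\Big\|2^{-n}\sum_{w\in\Gamma_n}\kappa_w\Big\|^2\leq2^{-n}3^{n/2}+\sqrt\pi\sum_{j=1}^n2^{-j}3^{j/2}.
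\]
This is bounded in $n$, since $\sqrt3<2$.

Using Riemann sums, choose a finite subset $\Lambda_w$ of the circle $\gamma_w$ such that the average $\kappa_w'$ of $\{k_z:z\in\Lambda_w\}$ satisfies $\|\kappa'_w-\kappa_w\|\leq1$. The set $\Lambda=\bigcup_{w\in\Gamma}\Lambda_w$ has no accumulation point in $\bB_d$. Let $\J$ be the ideal of all multipliers vanishing on $\Lambda$. It is clearly determined by its zeros.

We check that $\Z(\J)=\Lambda$. Given $z\in\bB_d\setminus\Lambda$, put $w=q(z)$, and let $\Lambda_w=\emptyset$ if $w\notin\Gamma$. Choose a polynomial $p$ that vanishes on $\Lambda_w$ but not at $z$. Then $p\cdot(f_w\circ q)$ belongs to $\J$ and does not vanish at $z$.

The vectors $g_n=2^{-n}\sum_{w\in\Gamma_n}\kappa'_w$ are bounded in $H^2_d$ and satisfy $\langle1,g_n\rangle=1$. Let $g$ be a weak cluster point of this sequence. If $\phi\in\F_\J$, then $\langle\phi,g_n\rangle=0$ for all large $n$ by \eqref{Eq:support}. The weak-$*$ continuous functional $\phi\mapsto\langle\phi,g\rangle$ thus annihilates $\F_\J$ but not $1$. By Lemma \ref{L:dense}, statement (i) fails.

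Theorem \ref{T:qs} now shows that the cyclic pure commuting row contraction $M_\J$ has a proper invariant subspace $\fM$ with $\Ann(M_\J|_\fM)=\Ann(M_\J)$, although $\Z(\J)$ is zero-dimensional. Moreover, $\A$ has no non-zero nilpotent elements, so the $d$-tuple \eqref{Eq:diag} is the diagonal normal $d$-tuple with simple joint eigenvalues $\Lambda$. It is cyclic and pure with annihilator $\J$, and it is not quasi-similar to $M_\J$. \qed
\end{example}

The hypothesis in the last assertion of Theorem \ref{T:qs} cannot be omitted. If $d=1$ and $\J$ is generated by a non-constant singular inner function, then (iii) and (v) hold \cite[Section III.2]{Ber}, while (i) fails. For a general ideal, we have shown that (i) is sufficient for (iii) and that discreteness of $\Z(\J)$ is necessary. We do not know an exact criterion in that generality.

\begin{thebibliography}{99}

\bibitem{AM} J.~Agler and J.~E. McCarthy, \emph{Pick interpolation and Hilbert function spaces}, Grad. Stud. Math., vol.~44, Amer. Math. Soc., 2002.

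\bibitem{AHMR} A.~Aleman, M.~Hartz, J.~E. McCarthy and S.~Richter, \emph{Factorizations induced by complete Nevanlinna--Pick factors}, Adv. Math. \textbf{335} (2018), 372--404; arXiv:1708.05593.

\bibitem{Ber} H.~Bercovici, \emph{Operator theory and arithmetic in $H^\infty$}, Math. Surveys Monogr., vol.~26, Amer. Math. Soc., 1988.

\bibitem{BP} H.~Bercovici and B.~Prunaru, \emph{Quasiaffine transforms of polynomially bounded operators}, Arch. Math. (Basel) \textbf{71} (1998), 384--387.

\bibitem{Bou} J.~Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. \textbf{152} (1984), 1--48.

\bibitem{CT1} R.~Clou\^atre and E.~J. Timko, \emph{Cyclic row contractions and rigidity of invariant subspaces}, arXiv:1809.02593.

\bibitem{CT2} R.~Clou\^atre and E.~J. Timko, \emph{Row contractions annihilated by interpolating vanishing ideals}, arXiv:1902.06826.

\bibitem{DLP} K.~R. Davidson, J.~Li and D.~R. Pitts, \emph{Absolutely continuous representations and a Kaplansky density theorem for free semigroup algebras}, J. Funct. Anal. \textbf{224} (2005), 160--191.

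\bibitem{DRS} K.~R. Davidson, C.~Ramsey and O.~M. Shalit, \emph{Operator algebras for analytic varieties}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1121--1150.

\bibitem{GRS} J.~Gleason, S.~Richter and C.~Sundberg, \emph{On the index of invariant subspaces in spaces of analytic functions of several complex variables}, J. Reine Angew. Math. \textbf{587} (2005), 49--76.

\bibitem{GR} R.~C. Gunning and H.~Rossi, \emph{Analytic functions of several complex variables}, Prentice-Hall, 1965.

\bibitem{Haa} U.~Haagerup, \emph{The Grothendieck inequality for bilinear forms on $C^*$-algebras}, Adv. Math. \textbf{56} (1985), 93--116.

\bibitem{Har} M.~Hartz, \emph{Every complete Pick space satisfies the column-row property}, Acta Math. \textbf{231} (2023), 345--386; arXiv:2005.09614.

\bibitem{JM} M.~T. Jury and R.~T.~W. Martin, \emph{Factorization in weak products of complete Pick spaces}, Bull. Lond. Math. Soc. \textbf{51} (2019), 223--229; arXiv:1806.05268.

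\bibitem{Kato} T.~Kato, \emph{Fractional powers of dissipative operators}, J. Math. Soc. Japan \textbf{13} (1961), 246--274.

\bibitem{Kis} S.~V. Kislyakov, \emph{Bourgain's analytic projection revisited}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3307--3314.

\bibitem{MT} S.~McCullough and T.~T. Trent, \emph{Invariant subspaces and Nevanlinna--Pick kernels}, J. Funct. Anal. \textbf{178} (2000), 226--249.

\bibitem{MS} P.~S. Muhly and B.~Solel, \emph{Representations of Hardy algebras: absolute continuity, intertwiners, and superharmonic operators}, Integral Equations Operator Theory \textbf{70} (2011), 151--203.

\bibitem{Pis} G.~Pisier, \emph{Grothendieck's theorem for noncommutative $C^*$-algebras, with an appendix on Grothendieck's constants}, J. Funct. Anal. \textbf{29} (1978), 397--415.

\bibitem{TW} B.~A. Taylor and D.~L. Williams, \emph{Zeros of Lipschitz functions analytic in the unit disc}, Michigan Math. J. \textbf{18} (1971), 129--139.

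\end{thebibliography}

\end{document}
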